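\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The least number of permutation sums]
{The least number of permutation sums\\ over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{a_1,\ldots,a_n\}$ and $\{b_1,\ldots,b_n\}$ be $n$-element subsets of a
field of characteristic $p$, where $p=\infty$ stands for characteristic zero.
We show that
$$
\bigg|\bigg\{\sum_{i=1}^na_ib_{\sigma(i)}:\ \sigma\in S_n\bigg\}\bigg|
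\geq\min\bigg\{p,\ \binom{n+1}{3}+1\bigg\}
$$
whenever $n$ exceeds an absolute constant. Arithmetic progressions attain this
bound, and for $p>\binom{n+1}3+1$ no other sets do. We also describe the pairs
of sets with only $O(n^3)$ such sums.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field. Write $p(F)$ for its characteristic if this is positive,
and put $p(F)=\infty$ otherwise. For $n$-element subsets
$A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$ of $F$, the set of
\emph{permutation sums} is
$$
\Sigma(A,B):=\{a_1b_{\sigma(1)}+\cdots+a_nb_{\sigma(n)}:\ \sigma\in S_n\}.
$$
If $A$ and $B$ are arithmetic progressions, the rearrangement inequality shows
that $\Sigma(A,B)$ lies in a progression with $\binom{n+1}3+1$ terms. The
problem is to find the least possible size of $\Sigma(A,B)$.

Values of linear forms at distinct elements of a set have long been studied in
additive number theory. The case of equal coefficients is the theorem of Dias
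da Silva and Hamidoune \cite{DH}, which settled the Erd\H os--Heilbronn
conjecture. Sun and Zhao \cite{SZ} considered arbitrary nonzero coefficients.
G\'acs, H\'eger, Nagy and P\'alv\"olgyi \cite{GHNP} treated permutations of the
whole field $\Fp$. For two sets of distinct elements, Pohoata \cite{Po} proved
that $|\Sigma(A,B)|\geq cn^3$ over $\R$ for some constant $c>0$, and Carpenter,
Defant and Kravitz \cite{CDK} obtained such a bound over every field of
characteristic zero. To our knowledge, the optimal constant has not been
determined even over $\R$, and there has been no cubic bound in positive
characteristic.

Our main result gives the exact minimum in every field, for large $n$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. If $A$ and $B$
are $n$-element subsets of a field $F$ and $n\geq n_0$, then
\begin{equation}\label{bound}
|\Sigma(A,B)|\geq\min\bigg\{p(F),\ \binom{n+1}3+1\bigg\}.
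\end{equation}
Equality holds if $A$ and $B$ are arithmetic progressions. When
$p(F)>\binom{n+1}3+1$, it holds in no other case.
\end{theorem}

\begin{remark}
Some restriction on $n$ is necessary. For $A=B=\{1,2,3\}\subset\R$ there are
four sums rather than five. For $A=B=\{\pm1,\pm i\}\subset\C$ the sums are
$0,\pm2,\pm2i,\pm4,\pm4i$, nine rather than eleven. We do not determine the
least admissible $n_0$.
\end{remark}

Theorem \ref{main} comes from a structural inequality. For $1\leq m\leq|A|$,
let $L_A(m)$ be the least number of terms of an arithmetic progression in $F$
containing at least $m$ elements of $A$, with $L_A(m)=\infty$ if there is no
such progression. Then $L_A$ is nondecreasing and $L_A(m)\geq m$.

\begin{theorem}\label{structure}
Let $K\geq1$ and $0<\ve\leq1/2$, and let $n$ be sufficiently large in terms of
$K$ and $\ve$. Suppose that $A$ and $B$ are $n$-element subsets of a field $F$
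with $|\Sigma(A,B)|<p(F)$ and $|\Sigma(A,B)|\leq Kn^3$. Then
\begin{equation}\label{profile}
\sum_{1\leq m\leq(1-\ve)n}L_A(m)L_B(m)\leq(2+\ve)|\Sigma(A,B)|.
\end{equation}
\end{theorem}

\begin{remark}
Arithmetic progressions show that the constant $2$ cannot be lowered.
\end{remark}

As in \cite{CDK,Po}, we produce permutation sums as subset sums of the
increments $(a-a')(b-b')$ of disjoint transpositions. The increments are chosen
greedily, by the method of Erd\H os and Heilbronn \cite{EH} and Olson
\cite{Ol}. The main new step is Lemma \ref{sharp}. It shows that, while $m$
elements of each set are still unused, one transposition adds at least
$(1-o(1))L_A(m)L_B(m)$ sums, unless it adds far more than $m^2$. This is what
happens for arithmetic progressions, so no constant factor is lost.

Section 2 deduces Theorem \ref{main} from Theorem \ref{structure}, and Section 3
proves Theorem \ref{structure}. Two applications are given in Section 4.

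\section{Proof of Theorem \ref{main}}

We write $kX$ for the $k$-fold sumset of $X$, with $0X=\{0\}$, and
$\lambda\cdot X$ for the dilate of $X$ by $\lambda$. The symbol $[u,v]$ denotes
an interval of integers, or its image in $F$.

Two properties of permutation sums are used throughout. First, invertible
affine maps applied separately to $A$ and $B$ do not change $|\Sigma(A,B)|$.
Second, let $A_1,\ldots,A_r$ be disjoint subsets of $A$, and let
$B_1,\ldots,B_r$ be disjoint subsets of $B$ with $|B_j|=|A_j|$. Then
$\Sigma(A,B)$ contains a translate of
$\Sigma(A_1,B_1)+\cdots+\Sigma(A_r,B_r)$. Note that
\begin{equation}\label{pair}
\Sigma(\{a,a'\},\{b,b'\})=ab'+a'b+\{0,(a-a')(b-b')\}.
\end{equation}

We need the Cauchy--Davenport inequality in the following form, which is a
consequence of Kneser's theorem (see \cite[Chapter 5]{TV}).

\begin{lemma}\label{CD}
Let $X_1,\ldots,X_r$ be finite nonempty subsets of a vector space over a field
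$F$. Then
$$
|X_1+\cdots+X_r|\geq\min\bigg\{p(F),\ 1+\sum_{j=1}^r(|X_j|-1)\bigg\}.
$$
\end{lemma}

The next lemma deals with sets of integers that are close to an interval.

\begin{lemma}\label{interval}
Let $n$ be sufficiently large, and let $A,B\subset\Z$ with $|A|=|B|=m\leq n$.
Suppose that each set has diameter at most $8n$ and contains at least $0.99n$
elements of $[1,n]$. Then $\Sigma(A,B)$ is an interval with at least
$\binom{m+1}3+1$ elements. It has exactly this many only if $A$ and $B$ are
intervals.
\end{lemma}

\begin{proof}
Arrange both sets in increasing order. Let $u$ and $v$ be the least and the
greatest permutation sums. By the rearrangement inequality, $v$ is attained at
the identity, and
\begin{equation}\label{range}
v-u=\sum_{i\leq m/2}(a_{m+1-i}-a_i)(b_{m+1-i}-b_i)
\geq\sum_{i\leq m/2}(m+1-2i)^2=\binom{m+1}3.
\end{equation}
Equality in the term $i=1$ forces both sets to be intervals. It remains to
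prove that $\Sigma(A,B)=[u,v]$.

Let $1\leq h\leq n/2$. There are at least $0.49n$ indices $i\leq m-h$. At most
$0.04n$ of them have one of $a_i,a_{i+h},b_i,b_{i+h}$ outside $[1,n]$, and we
discard these. An integer of $[1,n]\setminus A$ lies between $a_i$ and
$a_{i+h}$ for at most $h$ values of $i$, while $a_{i+h}-a_i\geq2h$ requires at
least $h$ such integers. So this inequality holds for at most $0.01n$ of the
remaining indices, and likewise for $B$. Hence at least $0.43n$ indices $i$
satisfy
\begin{equation}\label{good}
h^2\leq(a_{i+h}-a_i)(b_{i+h}-b_i)\leq(2h-1)^2.
\end{equation}

For each $h=1,2,4,\ldots$ not exceeding $n/2$, choose $1024$ pairs $\{i,i+h\}$
satisfying \eqref{good}. Only $O(\log n)$ pairs are needed in all, so they can
be taken pairwise disjoint. Let $R$ be their union. The products in
\eqref{good} with $h=1$ equal $1$. Each product at scale $2h$ is less than
$16h^2$, and so is less than the sum of the products at scale $h$. Therefore
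the subset sums of all these products fill an interval $[0,V]$, where
$V\geq1024(n/4)^2=64n^2$. By \eqref{pair}, if a permutation fixes $R$ pointwise
and has sum $w$, then $[w-V,w]\subseteq\Sigma(A,B)$.

A transposition changes a permutation sum by at most $64n^2$. Starting from a
permutation with sum $u$, we reach one that fixes $R$ pointwise by at most
$|R|$ transpositions. From there we reach the identity by transpositions that
do not involve $R$. Along this second path, consecutive intervals $[w-V,w]$
intersect. Thus
$$
[u+64n^2|R|,\ v]\subseteq\Sigma(A,B).
$$
By \eqref{range}, this includes the upper half of $[u,v]$ for large $n$. The
same argument for $A$ and $n+1-B$ gives the lower half.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{main}}. Put $p=p(F)$,
$\Sigma=\Sigma(A,B)$ and $N=\binom{n+1}3+1$. For arithmetic progressions we
have $|\Sigma|\leq\min\{p,N\}$. It is therefore enough to assume that
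$|\Sigma|<p$ and $|\Sigma|\leq N$, and to show that $|\Sigma|=N$ and that $A$
and $B$ are arithmetic progressions.

Let $\kappa=1/500$, and apply Theorem \ref{structure} with $K=1$ and
$\ve=\kappa^2/10$. Since $L_A(m)L_B(m)\geq m^2$, we get $p>|\Sigma|\geq n^3/7$.
Put $m_1=\lceil(1-\kappa)n\rceil$. If $L_A(m_1)>n$ or $L_B(m_1)>n$, then the
left side of \eqref{profile} is at least
$$
\sum_{m\leq(1-\ve)n}m^2+\sum_{m_1\leq m\leq(1-\ve)n}m(n-m)
\geq\Big(\frac13-\ve+\frac{\kappa^2}5\Big)n^3=\Big(\frac13+\ve\Big)n^3.
$$
This is impossible, because the right side is at most $(1/3+\ve/6)n^3$. After
affine maps, we may therefore assume that each of $A$ and $B$ has at least
$(1-\kappa)n$ elements in $[1,n]$.

Call an element of $F$ \emph{far} if it is not in $[-4n,4n]$. Let $t$ be the
number of far elements of $A$ plus the number of far elements of $B$, so that
$t\leq2\kappa n$.

\medskip
\noindent{\it Case 1}. $t=0$.

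Lift $A$ and $B$ to sets of integers in $[-4n,4n]$. By Lemma \ref{interval},
$\Sigma$ is the image in $F$ of an interval with at least $N$ elements. As
$|\Sigma|<p$, this interval maps injectively. So it has exactly $N$ elements,
and the lifted sets are intervals.

\medskip
\noindent{\it Case 2}. $t\geq1$.

We treat the far elements one at a time. For a far element $a\in A$, we choose
unused elements $a'\in A\cap[1,n]$ and $b,b'\in B\cap[1,n]$ such that
\begin{equation}\label{far}
(a-a')(b-b')\notin[-n^2,n^2].
\end{equation}
For a far element of $B$ the roles of the two sets are exchanged.

To see that this is possible, note that at any time the unused part of either
set omits at most $\kappa n+2t\leq0.01n$ elements of $[1,n]$. Hence $b-b'$ can
be any prescribed integer in $[1,\lfloor n/2\rfloor]$. Take any available $a'$
and put $\alpha=a-a'$. If $\alpha\notin[-n^2,n^2]$, take $b-b'=1$. Otherwise
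$\alpha$ is represented by an integer with $3n<|\alpha|\leq n^2$, and we take
$b-b'=\lfloor n^2/|\alpha|\rfloor+1$. Then $n^2<|\alpha(b-b')|\leq2n^2$, which
gives \eqref{far} since $p>3n^2$.

Let $d_1,\ldots,d_t$ be the products obtained. The unused parts of $A$ and $B$
have $n-2t$ elements each, none of them far, and Lemma \ref{interval} applies
to their lifts. So $\Sigma$ contains a translate of
$$
[0,\mu]+\sum_{j=1}^t\{0,d_j\}
=[0,\mu-tn^2]+\sum_{j=1}^t\big([0,n^2]+\{0,d_j\}\big),
$$
where
$$
\mu=\binom{n-2t+1}3\geq\binom{n+1}3-t(n-1)^2\geq tn^2.
$$
By \eqref{far}, each of the last $t$ summands has $2n^2+2$ elements. Lemma
\ref{CD} and the inequality $|\Sigma|<p$ now give
$$
|\Sigma|\geq1+\mu+t(n^2+1)>N.
$$
This contradiction excludes Case 2 and finishes the proof.\qed

\section{Proof of Theorem \ref{structure}}

We begin with the known results that we use. Part (i) below is due to Pollard
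\cite{Pol}, part (ii) to Freiman (see \cite[Chapter 2]{Na}), and part (iii) to
Sz\H onyi \cite{Sz}. Part (iv) is Ruzsa's triangle inequality (see
\cite[Chapter 2]{TV}).

\begin{lemma}\label{known}
Let $p$ be a prime.

{\rm(i)} Let $X,Y\subseteq\Fp$, and let $r(z)$ be the number of pairs
$(x,y)\in X\times Y$ with $x+y=z$. For every integer $t$ with
$1\leq t\leq\min\{|X|,|Y|\}$,
$$
\sum_{z\in\Fp}\min\{t,r(z)\}\geq t\min\{p,|X|+|Y|-t\}.
$$

{\rm(ii)} If $X\subseteq\Fp$, $|X|<p/35$ and $|2X|\leq2.4|X|-3$, then $X$ lies
in an arithmetic progression with at most $|2X|-|X|+1$ terms.

{\rm(iii)} A set $U\subseteq\Fp^2$ with $|U|\leq p$ that is not contained in a
line determines at least $(|U|+3)/2$ directions.

{\rm(iv)} Finite subsets $X,Y,Z$ of an abelian group satisfy
$|X|\,|Y-Z|\leq|X-Y|\,|X-Z|$.
\end{lemma}

In the remaining lemmas, $F$ has prime characteristic $p$, and the constants
implied by $\gg$ are absolute. For a finite nonempty set $S\subseteq F$, put
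$$
\Delta_S(d):=|(S+d)\setminus S|\qquad(d\in F).
$$
This function is subadditive. For $A,B\subseteq F$ with $|A|=|B|=m\geq2$, put
$$
D=D(A,B):=\{(a-a')(b-b'):\ a,a'\in A,\ b,b'\in B\}
$$
and
$$
\rho=\rho(S;A,B):=\max_{d\in D}\Delta_S(d).
$$
Then $0\in D$, $D=-D$, and $\Delta_S\leq k\rho$ on $kD$.

\begin{lemma}\label{ball}
Let $s=|S|$.

{\rm(i)} If $|kD|>2s$, then $\rho>s/(2k)$.

{\rm(ii)} Let $S,X\subseteq\Fp$ with $2s<p$ and $0\in X$. Suppose that
$\Delta_S\leq u$ on $X$, where $u\geq1$ and $k\geq2$ are integers with
$k^2u\leq s$. Then $|X|-1\leq2uk/(k-1)$.
\end{lemma}

\begin{proof}
An element $d$ has $s-\Delta_S(d)$ representations as a difference of two
elements of $S$. Hence $\sum_d(s-\Delta_S(d))=s^2$. So at most $2s$ elements
have $\Delta_S(d)\leq s/2$, which gives (i).

For (ii), apply Lemma \ref{known}(i) to $S$ and $-S$ with $t=s-ku$.
Subtracting from the identity above, we obtain
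$$
\sum_{d\in\Fp}\max\{0,ku-\Delta_S(d)\}\leq s^2-t(2s-t)=k^2u^2.
$$
Since $\Delta_S\leq ju$ on $jX$, the term indexed by $d$ is at least $u$ times
the number of $j\in[0,k-1]$ with $d\in jX$. Thus
$\sum_{j=0}^{k-1}|jX|\leq k^2u$. In particular, each of these sumsets has fewer
than $p$ elements, so $|jX|\geq j(|X|-1)$ by Lemma \ref{CD}. Summing over $j$
gives (ii).
\end{proof}

The passage from $\xi$ to $\xi+1$ in the next proof is a standard device in
sum-product estimates; compare \cite{BKT,GK}.

\begin{lemma}\label{size}
We have $|2D|\gg\min\{m^2,p\}^{3/4}$. If $A,B\subseteq\Fp$, then
$|2D|\gg\min\{m^2,p\}$, and more precisely $|2D|\geq m^2/3$ when $m^2\leq p$.
\end{lemma}

\begin{proof}
The assertions are trivial for $p\leq3$. For larger $p$ we may pass to subsets
and assume that $m^2\leq p$. For $\xi\neq0$, let $\nu(\xi)$ be the number of
solutions of $a-a'=\xi(b-b')$ with $a,a'\in A$, $b,b'\in B$ and $b\neq b'$. Let
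$\Xi$ be the set of $\xi\neq0$ with $\nu(\xi)>0$. By the Cauchy--Schwarz
inequality,
$$
|A-\xi\cdot B|\geq\frac{m^4}{m^2+\nu(\xi)}.
$$
Each $\xi\in\Xi$ has the form $\alpha/\beta$ with $\alpha\in A-A$ and
$\beta\in B-B$. The set $\beta\cdot A-\alpha\cdot B$ lies in a translate of
$2D$, so $|A-\xi\cdot B|\leq|2D|$ for $\xi\in\Xi$.

We have $\sum_\xi\nu(\xi)=m^2(m-1)^2$. If $|\Xi|\geq(m^2-1)/2$, then some
$\xi\in\Xi$ has $\nu(\xi)\leq2m^2$, and so $|2D|\geq m^2/3$. For
$A,B\subseteq\Fp$ this condition on $\Xi$ follows from Lemma \ref{known}(iii)
with $U=A\times B$, after the two axis directions are discarded.

In general we may assume that $0,1\in A\cap B$, so that $1\in\Xi$. If $\Xi$
contains every nonzero element of $\Fp$, the previous paragraph applies.
Otherwise there is $\xi\in\Xi$ with $\xi+1\neq0$ and $\xi+1\notin\Xi$. Then
$$
m^2=|A-(\xi+1)\cdot B|\leq|(A-B)-\xi\cdot B|.
$$
Both $A-A$ and $B$ are subsets of $D$, so Lemma \ref{known}(iv) yields
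$$
m^3\leq|A-A+B|\,|A-\xi\cdot B|\leq|2D|^2.
$$
This proves the first assertion.
\end{proof}

\begin{lemma}\label{crude}
Let $s=|S|$.

{\rm(i)} If $A,B\subseteq\Fp$ and $2s<p$, then $\rho\gg\min\{s,m^2\}$.

{\rm(ii)} If $D$ lies in no one-dimensional $\Fp$-subspace of $F$ and $s<p$,
then $\rho\gg\min\{s,\sqrt{sx}\}$, where $x=\min\{m^2,p\}^{3/4}$.
\end{lemma}

\begin{proof}
Put $X=2D$.

(i) Let $j=\lceil2s/(|X|-1)\rceil$. Then $|jX|>2s$ by Lemma \ref{CD}. Lemma
\ref{ball}(i) gives $\rho>s/(4j)\gg\min\{s,|X|\}$, and we apply Lemma
\ref{size}.

(ii) Let $W$ be the $\Fp$-span of a nonzero element of $X$. Suppose that $X$
meets $q$ cosets of $W$, and that its largest intersection with a coset has $f$
elements. Then $q,f\geq2$ and $qf\geq|X|$. The set $Y=(X-X)\cap W$ lies in $2X$
and has at least $f$ elements. Applying Lemma \ref{CD} in $F/W$ and in $W$, we
get for every $j\geq1$
\begin{align*}
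|6jD|\geq|jX+jY|
&\geq\min\{p,j(q-1)+1\}\,\min\{p,j(f-1)+1\}\\
&\geq\min\{2p,\ j^2|X|/4\}.
\end{align*}
This exceeds $2s$ for $j=\lfloor\sqrt{8s/|X|}\rfloor+1$. Hence
$\rho>s/(12j)\gg\min\{s,\sqrt{s|X|}\}$, and Lemma \ref{size} applies again.
\end{proof}

The next lemma lifts a product structure from $\Fp$ to $\Z$. In its range the
products $ab$ can be much larger than $\sqrt p$, so it is not enough to bound
$2\times2$ minors.

\begin{lemma}\label{lift}
Let $M\geq1$, and let $m$ be sufficiently large in terms of $M$. Suppose that
$A,B\subseteq\Fp$, $p\geq m^3/M$ and $D\subseteq[-R,R]$, where $R\leq2Mm^2$.
Then
$$
(L_A(m)-1)(L_B(m)-1)\leq R.
$$
\end{lemma}

\begin{proof}
Translate the sets so that both contain $0$. For $a\in A$ and $b\in B$, let
$Z(a,b)$ be the integer in $[-R,R]$ representing $ab$. Since $5R<p$ and
$(a-a')(b-b')\in D$, we have
\begin{equation}\label{double}
|Z(a,b)-Z(a',b)-Z(a,b')+Z(a',b')|\leq R.
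\end{equation}

The matrix $Z$ has rank one modulo $p$, so its $4\times4$ minors are divisible
by $p^3$. They are at most $24R^4<p^3$ in absolute value, so they vanish. The
rows of $Z$ are therefore $m$ distinct points in a real vector space of
dimension at most three, each of maximum norm at most $R$. Let $w$ be the least
distance between two rows in this norm. The open balls of radius $w/2$ about
the rows are disjoint, and comparing volumes gives $m\leq(1+2R/w)^3$. Hence
$w=O(Rm^{-1/3})$.

Let $v$ be a difference of two rows with norm $w$. Then $v(b)$ represents
$\alpha b$ for some fixed $\alpha\neq0$. For any $a\in A$, the $m$ points
$$
(v(b),Z(a,b))\qquad(b\in B)
$$
are distinct and include the origin. They belong to the lattice
$\{(y,z)\in\Z^2:\ ay=\alpha z\text{ in }\Fp\}$, which has determinant $p$. If
they were not collinear, Pick's theorem would show that their convex hull has
area at least $(m-2)p/2\geq m^3(m-2)/(2M)$. But they lie in a rectangle of area
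$4wR=O(M^2m^{11/3})$. So they are collinear, and every row of $Z$ is a real
multiple of $v$.

Thus $Z$ has rank one, and $Z(a,b)=x_ay_b$ with integers $x_a$ and $y_b$.
Fixing $b\neq0$ and reducing modulo $p$, we see that $A$ is a dilate of the
image of $\{x_a:a\in A\}$. Similarly, $B$ is a dilate of the image of
$\{y_b:b\in B\}$. By \eqref{double}, the product of the diameters of these two
sets of integers is at most $R$.
\end{proof}

\begin{lemma}\label{sharp}
Let $M\geq1$ and $0<\delta\leq1/10$. There is $C=C(M,\delta)\geq1$ such that
the following holds for all $m$ sufficiently large in terms of $M$ and
$\delta$. If $A,B,S\subseteq\Fp$ and
$$
p\geq m^3/M,\qquad Cm^2\leq|S|<p/2,\qquad\rho\leq Mm^2,
$$
then $L_A(m)L_B(m)\leq(1+\delta)\rho$.
\end{lemma}

\begin{proof}
Put $\theta=\delta/10$. Choose integers $k,I\geq2$ with $k/(k-1)\leq1+\theta$
and $(1+\theta)^{I-1}>30M$, and let $C=k^22^IM$. Note that $\rho\geq1$, because
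$S$ is a nonempty proper subset of $\Fp$. Define
$$
g_i:=\frac{|2^iD|-1}{2^i}\qquad(1\leq i\leq I).
$$
Lemma \ref{ball}(ii) with $u=2^i\rho$ gives
\begin{equation}\label{gi}
g_i\leq2(1+\theta)\rho\leq3Mm^2,
\end{equation}
while $g_1\geq m^2/10$ by Lemma \ref{size}. So $g_{i+1}\leq(1+\theta)g_i$ for
some $i<I$.

For this $i$, the set $X=2^iD$ satisfies $|2X|-1\leq2(1+\theta)(|X|-1)$. For
large $m$ we also have $m^2/3\leq|X|<p/35$. Since $0\in X$, Lemma
\ref{known}(ii) shows that $X\subseteq e\cdot J$, where $e\neq0$ and $J$ is an
interval of integers containing $0$, of diameter at most
$$
\ell:=(1+2\theta)(|X|-1)<p/3.
$$

Let $d\in D$, and write $d=ez$ with $z\in J$. We claim that the integer $jz$
lies in $J$ whenever $|j|\leq2^i$. Indeed, $jd\in X$, so $jz$ is congruent
modulo $p$ to an element of $J$. By induction on $|j|$ we have $|jz|\leq2\ell$,
and since $3\ell<p$ the congruence is an equality. Taking $j=\pm2^i$ and using
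\eqref{gi}, we get
$$
|z|\leq\frac{\ell}{2^{i+1}}=\frac{(1+2\theta)g_i}2\leq(1+4\theta)\rho.
$$
Now apply Lemma \ref{lift} to $e^{-1}\cdot A$ and $B$. As
$L_A(m),L_B(m)\geq m$, it gives
$$
L_A(m)L_B(m)\leq\Big(\frac m{m-1}\Big)^2(1+4\theta)\rho\leq(1+\delta)\rho
$$
for large $m$.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{structure}}. Write $\Sigma=\Sigma(A,B)$.
Until the last step we assume that $p=p(F)$ is finite. By \eqref{pair} and
Lemma \ref{CD} we have $p>|\Sigma|>n/2$, so $p$ is odd.

We use the following operation on a triple $(S,A',B')$, where $A'\subseteq A$
and $B'\subseteq B$ have the same size, at least two. Choose distinct
$a,a'\in A'$ and distinct $b,b'\in B'$ such that $d=(a-a')(b-b')$ maximizes
$\Delta_S(d)$. Replace $S$ by $S+\{0,d\}$, and remove $a,a'$ from $A'$ and
$b,b'$ from $B'$. We call this a \emph{move}. It increases $|S|$ by
$\rho(S;A',B')$, which we call its \emph{gain}. If we start from $S=\{0\}$,
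then a translate of $S$ always consists of permutation sums of the removed
elements.

\medskip
\noindent{\it Step 1}. Reduction to the prime field.

Starting from $(\{0\},A,B)$, make $t=\lfloor n^{4/5}\rfloor$ moves. Throughout,
$|S|\leq|\Sigma|<p$. Suppose that $D(A',B')$ never lies in a one-dimensional
$\Fp$-subspace. Put $x=\min\{n^2,p\}^{3/4}$. By Lemma \ref{crude}(ii), $|S|$
grows geometrically until it reaches $x$, which takes $O(\log n)$ moves. Each
later move increases $\sqrt{|S|}$ by $\gg\sqrt x$. Hence
$$
|\Sigma|\gg t^2x\gg\min\{n^{31/10},\ n^{8/5}p^{3/4}\}.
$$
For large $n$ this is impossible, since $|\Sigma|\leq Kn^3$ and
$|\Sigma|\leq(Kn^3)^{1/4}p^{3/4}$.

So at some stage $D(A',B')$ lies in a one-dimensional $\Fp$-subspace. Then so
do $A'-A'$ and $B'-B'$. After affine maps, we obtain subsets
$A_0\subseteq A\cap\Fp$ and $B_0\subseteq B\cap\Fp$ of the same size
$m_0\geq n-2n^{4/5}$.

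\medskip
\noindent{\it Step 2}. The total gain.

Start again from $(\{0\},A_0,B_0)$, and make moves for as long as possible.
Whenever $|S|$ exceeds $p/2$, put $S$ aside and continue with $S=\{0\}$ and the
current $A',B'$. This happens at most once. Indeed, two sets put aside would
have sum $\Fp$, and $\Sigma$ would contain a translate of that sum.

Number the moves $i=0,1,\ldots$. Let $\rho_i$ be the gain of move $i$, and let
$s_i$ and $m_i=m_0-2i$ be the sizes of $S$ and $A'$ just before it. Then
$s_i<p/2$. By Lemma \ref{CD} and the inequality $|\Sigma|<p$,
\begin{equation}\label{total}
\sum_i\rho_i<|\Sigma|.
\end{equation}

Fix $C\geq1$ and $0<\eta<1$. By Lemma \ref{crude}(i), a move with
$m_i\geq\eta n$ and $s_i<Cn^2$ has gain $\gg\eta^2s_i/C$. Since $S$ is reset at
most once,
\begin{equation}\label{early}
|\{i:\ m_i\geq\eta n,\ s_i<Cn^2\}|=O_{C,\eta}(\log n).
\end{equation}
Taking $C=1$ and $\eta=1/2$, we find at least $n/5$ moves with gain $\gg n^2$.
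So there is an absolute constant $c_0\in(0,1)$ with
\begin{equation}\label{cubic}
p>|\Sigma|\geq c_0n^3.
\end{equation}

\medskip
\noindent{\it Step 3}. Proof of \eqref{profile} in characteristic $p$.

Set
$$
\delta=\frac{\ve}{10},\qquad H=\frac{4K}{\ve},\qquad
\eta=\frac{\delta c_0}H,\qquad
M=\max\Big\{\frac H{\eta^2},\frac1{c_0}\Big\},
$$
and let $C=C(M,\delta)$ be as in Lemma \ref{sharp}. Call move $i$
\emph{regular} if $m_i\geq\eta n$ and $s_i\geq Cn^2$. Write
$P(m)=L_A(m)L_B(m)$. By \eqref{cubic} and Lemma \ref{sharp}, applied to the
current subsets $A'$ and $B'$, every regular move with $\rho_i\leq Hn^2$
satisfies
\begin{equation}\label{gain}
P(m_i)\leq(1+\delta)\rho_i.
\end{equation}

By \eqref{early}, at least $\ve n/3$ regular moves have $m_i\geq(1-\ve)n$. By
\eqref{total}, one of them has $\rho_i\leq3Kn^2/\ve$. As $P$ is nondecreasing,
\eqref{gain} then gives
$$
P(m)\leq Hn^2\qquad\text{for all }m\leq(1-\ve)n.
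$$
Consequently \eqref{gain} holds for all regular moves with $m_i\leq(1-\ve)n$,
including those with $\rho_i>Hn^2$. We now sum, using $P(m_i-1)\leq P(m_i)$
together with \eqref{total}, \eqref{early} and \eqref{cubic}:
\begin{align*}
\sum_{m\leq(1-\ve)n}P(m)
&\leq\eta Hn^3+2(1+\delta)\sum_i\rho_i+O_{K,\ve}(n^2\log n)\\
&\leq(2+3\delta+o(1))|\Sigma|.
\end{align*}
This proves \eqref{profile}, with a threshold for $n$ that does not depend on
the field.

\medskip
\noindent{\it Step 4}. Characteristic zero.

Let $T=\lceil3Kn^3\rceil$. Consider the nonzero elements of the form
$u(x-y)-v(z-y)$, where $u,v\in[-T,T]$ and $x,y,z$ all lie in $A$ or all lie in
$B$. Take the subring of $F$ generated by $A$, $B$, $1/T!$ and the inverses of
these elements. Its quotient by a maximal ideal is a finite field of
characteristic greater than $T$. The images $\bar A$ and $\bar B$ have $n$
elements each, and $|\Sigma(\bar A,\bar B)|\leq|\Sigma|$. So \eqref{profile}
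holds for $\bar A$ and $\bar B$. In particular, $L_{\bar A}(m)\leq T$ for
$m\leq(1-\ve)n$.

Let $2\leq m\leq(1-\ve)n$. Take $m$ elements of $A$ whose images lie in a
progression with $L_{\bar A}(m)$ terms, and let $j_x$ be the position of the
image of $x$ in it. Fix two of these elements, $y$ and $z$. The relations
$$
(j_z-j_y)(x-y)=(j_x-j_y)(z-y)
$$
hold in the quotient, and hence in $F$ by the choice of the ring. They place
the $m$ elements in a progression with the same number of terms. Thus
$L_A(m)\leq L_{\bar A}(m)$, and similarly for $B$. This gives \eqref{profile}
for $A$ and $B$.\qed

\section{Applications of Theorems \ref{main} and \ref{structure}}

The first application gives the exact size at which two sets of residues
represent every residue class.

\begin{corollary}
Let $p$ be a sufficiently large prime, and let $1\leq n\leq p$. The following
are equivalent.

{\rm(i)} For all $n$-element subsets $\{a_1,\ldots,a_n\}$ and
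$\{b_1,\ldots,b_n\}$ of $\Fp$ and every $c\in\Fp$, some $\sigma\in S_n$
satisfies $a_1b_{\sigma(1)}+\cdots+a_nb_{\sigma(n)}=c$.

{\rm(ii)} $n^3-n\geq6(p-1)$.
\end{corollary}

\begin{proof}
Condition (ii) says that $\binom{n+1}3+1\geq p$. For large $p$ it forces
$n\geq n_0$, and then Theorem \ref{main} gives (i). If (ii) fails, the sets
$A=B=[1,n]$ have fewer than $p$ permutation sums.
\end{proof}

The second application is an inverse theorem.

\begin{corollary}
Under the hypotheses of Theorem \ref{structure}, and for $n$ sufficiently
large, there are arithmetic progressions $P$ and $Q$ in $F$ with
$$
|A\setminus P|\leq\ve n,\qquad|B\setminus Q|\leq\ve n,\qquad
|P|\,|Q|\leq\frac{6K}{\ve}\,n^2.
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{structure} with $\ve/2$ in place of $\ve$, and put
$m=\lceil(1-\ve)n\rceil$. At least $\ve n/2-1$ terms of the resulting sum are
at least $L_A(m)L_B(m)$. The sum is at most $5Kn^3/2$, so
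$L_A(m)L_B(m)\leq6Kn^2/\ve$ for large $n$.
\end{proof}

\end{document}
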